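\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{A short construction of stationary splash singularities for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of C\'ordoba, Enciso and Grubic: the two-fluid Euler equations have stationary solutions arbitrarily close to a splash, and there are stationary capillary-gravity water waves with a splash. Both follow from the implicit function theorem applied to one scalar equation. Its linearization at a Crapper wave is inverted with the help of two explicit eigenfunctions, the sum and the difference of two Poisson kernels.
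\end{abstract}

\section{Introduction}

This paper is concerned with steady interfaces between ideal fluids that touch themselves, or nearly do. Two fluids of constant densities $\rho_1\geq0$ and $\rho_2>0$ fill regions $\Omega_1$ (above) and $\Omega_2$ (below) of the plane, separated by a curve $\Scal$ with normal $\nu$. Their velocities $v^j$ and pressures $p^j$ satisfy
\begin{subequations}\label{euler}
\begin{align}
\rho_j(v^j\cdot\nabla)v^j=-\nabla p^j-g\rho_j e_2\quad&\text{in }\Omega_j,\label{momentum}\\
\nabla\cdot v^j=0,\qquad \nabla^\perp\cdot v^j=0\quad&\text{in }\Omega_j,\label{divcurl}\\
v^j\cdot\nu=0\quad&\text{on }\Scal,\label{kinematic}\\
p^2-p^1=\sigma K\quad&\text{on }\Scal.\label{jump}
\end{align}
\end{subequations}
Here $g$ is gravity, $e_2=(0,1)$ and $\sigma>0$ is the surface tension. The curvature $K$ is counted positive where $\Omega_2$ is locally convex, so that \eqref{jump} is the Young--Laplace law. All solutions will be $2\pi$-periodic in $x$ and will satisfy, uniformly in $x$,
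\begin{equation}\label{far}
v^2\to(-1,0)\ \text{ as }y\to-\infty,\qquad v^1\to(U,0)\ \text{ as }y\to+\infty .
\end{equation}

A smooth interface has a \emph{splash singularity} if it touches itself at exactly one point in each period. Water waves ($\rho_1=0$) can develop a splash in finite time~\cite{CCFGG}, while a second fluid of positive density prevents this~\cite{FIL}. The stationary problem was solved by C\'ordoba, Enciso and Grubic~\cite{CEG}, and our purpose is to give a simpler proof of their two theorems.

The first one concerns interfaces that almost touch. Let $r(s)$ be an arc-length parametrization of $\Scal$ and put
\[
R(s,t):=\frac{|r(t)-r(s)|}{\min\{t-s,1\}},\qquad s<t.
\]
Following \cite{CEG}, we call $\Scal$ an \emph{$\eta$-splash curve} if $\inf R\leq\eta$ and the pairs with $R(s,t)\leq\eta$ lie, modulo the period, in a product of two intervals of length at most $\ell(\eta)$. Here $\ell$ is a fixed function that tends to zero with $\eta$. We will have $\ell(\eta)=C(\eta+\sqrt\eta)$ with an absolute constant $C$.

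\begin{theorem}\label{T.almost}
Let $\rho_2>0$, $\eta>0$ and $U\in\R$. If $\rho_1\geq0$ and $|g|$ are small enough, then for some $\sigma>0$ the problem \eqref{euler}--\eqref{far} has a periodic solution whose interface is an $\eta$-splash curve without self-intersections.
\end{theorem}

The condition imposed in \cite{CEG} is $U=0$, while the Birkhoff--Rott integral used there has opposite limits as $y\to\pm\infty$, which corresponds to $U=1$. We allow any $U$ so as to cover both. The second theorem gives a true splash.

\begin{theorem}\label{T.splash}
There is an absolute constant $\ga_0>0$ with the following property. Let $\rho_2>0$, $\rho_1\geq0$, $U=0$ and $|g(1-\rho_1/\rho_2)|\leq\ga_0$. Then for some $\sigma>0$ the problem \eqref{euler}--\eqref{far} has a periodic solution whose interface has a splash singularity. In particular, this holds for water waves whenever $|g|\leq\ga_0$.
\end{theorem}

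The interfaces are $C^\infty$, and the velocities and pressures are smooth up to $\Scal$ from either side. At a splash point, this and the boundary conditions are understood along each of the two branches. Splashes with small $\rho_1>0$ were obtained in \cite{CEG2} through weighted estimates on domains with cusps. No such estimates are needed for Theorem~\ref{T.splash}, where the upper fluid is at rest and $\sigma$ depends on the data.

As in \cite{CEG}, we perturb the explicit capillary waves of Crapper~\cite{Crapper}, an idea due to Akers, Ambrose and Wright~\cite{AAW}, and we locate the splash by the intermediate value theorem. The simplification lies in the following points.
\begin{itemize}
\item The proofs in \cite{AAW,deBoeck,CEG} rest on the analysis of the linearized operator by Okamoto and Sh\=oji~\cite{OS}, through recurrences for Fourier coefficients. We replace it by a direct argument of a few lines (Lemma~\ref{L.linear}).
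\item Our unknown is the logarithm of the speed on the interface, with its mean left free. The linearization is then invertible, and no Lyapunov--Schmidt reduction is needed. A different formulation with this property was found by de Boeck~\cite{deBoeck}.
\item The maximum principle shows that the conformal map is injective, whether or not the curve touches itself (Lemma~\ref{L.geometry}). There is no need to open the splash with an auxiliary map.
\item The vortex sheet equation and the spectral theory of the Birkhoff--Rott operator do not appear. The upper fluid enters through a Dirichlet problem, and for $U=0$ it only changes the value of gravity.
\end{itemize}

The closest precedent for Lemma~\ref{L.linear} is the work of Hur and Wheeler~\cite{HW} on waves with constant vorticity and no surface tension. They turn the kernel equation into a meromorphic differential equation in the disk and reach a contradiction at the origin, and our proof ends in the same way. What seems to be new is the pair of eigenfunctions, which removes the poles at the outset and with them all residue computations. The identity behind these eigenfunctions says that the Poisson kernel is Benjamin's periodic wave~\cite{Benjamin}; see \cite{BBSSB} for explicit eigenfunctions at his solitary wave. The injectivity criterion in Lemma~\ref{L.geometry} is that of Noshiro and Warschawski~\cite[Theorem~2.16]{Duren}.

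Section~\ref{S.setup} reduces the problem to a scalar equation and describes Crapper's solutions. Sections~\ref{S.almost} and~\ref{S.splash} contain the proofs of the two theorems. Only textbook results are used without proof.

\section{Setting up the problem}\label{S.setup}

\subsection{Conformal parametrization of the interface}

We identify $(x,y)$ with $z=x+iy$. Let $X^k$ be the Banach space of real, even, $2\pi$-periodic functions of H\"older class $C^{k,1/2}$. For $u=\sum_{n\geq0}u_n\cos n\al\in X^1$, set
\[
h_u(\zeta):=\sum_{n\geq0}u_n\zeta^n\quad(|\zeta|\leq1),\qquad \La u:=\sum_{n\geq1}nu_n\cos n\al .
\]
For $\zeta=e^{-i\al}$ we have
\begin{equation}\label{Lambda}
u=\Real h_u(\zeta),\qquad \La u=\Real\big(\zeta h_u'(\zeta)\big)=-\partial_\al\Imag h_u(e^{-i\al}).
\end{equation}
Privalov's theorem \cite[Chapter~III, \S13]{Zygmund} states that harmonic conjugation is bounded on periodic functions of class $C^{k,1/2}$. Hence $h_u$ is $C^1$ on the closed disk, and $\La$ maps $X^{k+1}$ onto the functions of mean zero in $X^k$, with the constants as kernel. In particular, $\La:X^1\to X^0$ is Fredholm of index zero, and $\La u\in X^k$ implies $u\in X^{k+1}$.

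Our unknown is a function $\tau\in X^1$, whose mean $\tau_0$ is not prescribed. It determines a constant $c:=e^{\tau_0}$ and a map $z(w)=x(w)+iy(w)$ of the half-plane $\Imag w\leq0$ by
\begin{equation}\label{defz}
z'(w)=c\,e^{-h_\tau(\zeta)},\qquad \zeta:=e^{-iw},\qquad z(0)=0 .
\end{equation}
As a function of $\zeta$, the derivative $z'$ has no zeros, has real Taylor coefficients and equals $1$ at the origin. Therefore $z(w)-w$ is bounded and $2\pi$-periodic, and $z(-\overline w)=-\overline{z(w)}$. It follows that $z$ commutes with the reflections in the vertical lines through the points of $\pi\Z$.

The interface is $\Scal:=z(\R)$. The periodic function $z(\al)-\al$ is of class $C^{2,1/2}$ and depends smoothly on $\tau$ in that norm. By \eqref{Lambda} and \eqref{defz}, for real $\al$,
\begin{equation}\label{curvature}
|z'|=ce^{-\tau},\qquad K=-\frac{\partial_\al\arg z'}{|z'|}=-c^{-1}e^\tau\La\tau .
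\end{equation}
We call $\tau$ \emph{admissible} if $z$ is injective on the open lower half-plane and its image $\Omega_2$ does not meet $\Scal$. Since $z(w)-w$ is bounded, $\Omega_2$ is then a domain with boundary $\Scal$ that contains a lower half-plane. We let $\Omega_1$ be the complement of $\overline{\Omega}_2$.

\subsection{Reduction to a scalar equation}

Let $\tau$ be admissible. In $\Omega_2$ we define the velocity, as a complex number, by
\[
\overline{v^2(z(w))}:=-1/z'(w).
\]
Its conjugate is holomorphic, so \eqref{divcurl} holds. It is tangent to $\Scal$, where its modulus is $c^{-1}e^\tau$, and it tends to $-1$ as $y\to-\infty$.

If $U=0$ we take $v^1:=0$, and the terms containing the function $W$ below are to be omitted. If $U\neq0$ we only consider curves without self-intersections. Then $Z(\al):=e^{iz(\al)}$ is a Jordan curve, and $z\mapsto e^{iz}$ maps $\Omega_1$ onto $D\setminus\{0\}$, where $D$ is the interior of that curve. Let $f$ solve
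\begin{equation}\label{dirichlet}
\Delta f=0\ \text{ in }D,\qquad f(Z(\al))=-y(\al).
\end{equation}
The function $\Psi:=y+f(e^{iz})$ is harmonic in $\Omega_1$ and vanishes on $\Scal$, and $\nabla\Psi\to e_2$ as $y\to+\infty$. So $v^1:=U(\partial_y\Psi,-\partial_x\Psi)$ satisfies \eqref{divcurl}, \eqref{kinematic} and \eqref{far}. On the interface $|v^1|^2=U^2W$, where
\begin{equation}\label{defW}
W:=|\nabla\Psi|^2=\big|\,|Z|\,\nabla f(Z)-Z/|Z|\,\big|^2 .
\end{equation}
By symmetry, $W$ is even in $\al$. We will use Schauder's theorem \cite[Theorems~6.14 and~6.19]{GT}: on a bounded $C^{k+2,1/2}$ domain, with $k\geq0$, the map $u\mapsto(\Delta u,u|_{\partial D})$ is an isomorphism from $C^{k+2,1/2}(\overline D)$ onto $C^{k,1/2}(\overline D)\times C^{k+2,1/2}(\partial D)$. It shows that $W\in X^k$ whenever $\tau\in X^k$ and $k\geq1$.

Since both flows are irrotational, \eqref{momentum} holds with the pressures
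\[
p^2:=\rho_2\Big(\frac1{2c^2}-\frac{|v^2|^2}2-gy\Big),\qquad p^1:=-\rho_1\Big(\frac{|v^1|^2}2+gy\Big).
\]
Only \eqref{jump} remains. We multiply it by $c^2e^{-\tau}/\rho_2$, use \eqref{curvature}, and set
\[
\ga:=g\Big(1-\frac{\rho_1}{\rho_2}\Big),\qquad \ep:=\frac{\rho_1U^2}{2\rho_2},\qquad q:=\frac{c\,\sigma}{\rho_2}.
\]
This leads to the following problem.

\begin{problem}\label{P}
Given $\ga$ and $\ep$, find $q>0$ and an admissible $\tau\in X^1$ such that
\begin{equation}\label{main}
q\La\tau-\sinh\tau+c^2e^{-\tau}(\ep W-\ga y)=0 .
\end{equation}
\end{problem}

Every solution of Problem~\ref{P} gives a periodic solution of \eqref{euler}--\eqref{far} with $\sigma=\rho_2q/c>0$. It is smooth, because if $\tau\in X^k$ then \eqref{main} gives $\La\tau\in X^k$, and so $\tau\in X^{k+1}$.

\subsection{The Crapper family}

For $0<A<1$, let $q=q(A):=(1+A^2)/(1-A^2)>1$ and consider the Poisson kernels
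\[
P_\pm(\al):=\frac{1-A^2}{1\mp2A\cos\al+A^2}=1+2\sum_{n\geq1}(\pm A)^n\cos n\al .
\]
They satisfy
\begin{equation}\label{poisson}
P_++P_-=2qP_+P_-,\qquad \La\log P_\pm=P_\pm-1,\qquad \La P_\pm=P_\pm^2-qP_\pm .
\end{equation}
The first identity says that $1/P_++1/P_-=2q$. The second follows from the series
\[
\log P_\pm=\log(1-A^2)+2\sum_{n\geq1}\frac{(\pm A)^n}{n}\cos n\al .
\]
This series also gives $A\partial_A\log P_\pm=P_\pm-q$, which proves the third because $\La P_\pm=A\partial_AP_\pm$.

Put $\tau_A:=\log(P_+/P_-)$. By \eqref{poisson},
\begin{equation}\label{sinh}
\sinh\tau_A=q(P_+-P_-)=q\La\tau_A,\qquad \cosh\tau_A=q(P_++P_-)-1 .
\end{equation}
Thus $\tau_A$ solves \eqref{main} with $\ga=\ep=0$ and $q=q(A)$. This is Crapper's wave. For it, \eqref{defz} gives
\[
z_A'(w)=\Big(\frac{1-A\zeta}{1+A\zeta}\Big)^2,\qquad z_A(w)=w+\frac{4i}{1+A\zeta}-\frac{4i}{1+A}.
\]
Writing $a:=(A+A^{-1})/2>1$ and $m(\al):=2\al^{-1}\sin\al-\cos\al$, we find on the real axis
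\begin{equation}\label{profile}
\frac{y_A'}{\sin\al}=\frac{A^{-1}-A}{(a+\cos\al)^2},\qquad
\frac{\al-x_A}{\sin\al}=\frac{2}{a+\cos\al},\qquad
\frac{x_A}{\al}=\frac{a-m(\al)}{a+\cos\al}.
\end{equation}

Since $(\al^2m')'=\al^2\cos\al$, the function $\al^2m'$ increases from $0$ on $[0,\pi/2]$ and then decreases to $-2\pi$ on $[\pi/2,\pi]$. Hence $m$ has a unique maximum point $\al_0$ in $[0,\pi]$. It lies in $(\pi/2,\pi)$, and
\[
m''(\al_0)=\cos\al_0<0,\qquad m(\al_0)>m(0)=1 .
\]
We define $A_0\in(0,1)$ by the equation $a=m(\al_0)$, as in \cite{HW}. By \eqref{profile}, the only zero of $x_{A_0}$ in $(0,\pi]$ is $\al_0$, and $x_{A_0}''(\al_0)>0$.

Fix a compact interval $J\subset(\pi/2,\pi)$, with $\al_0$ in its interior, on which $x_{A_0}''>0$. The continuous function
\[
d(\tau):=\min_{\al\in J}x(\al),\qquad\tau\in X^1,
\]
measures the gap between the curve and its axis of symmetry. Since $a$ is a decreasing function of $A$, the last formula in \eqref{profile} shows that
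\begin{equation}\label{sign}
d(\tau_A)\ \text{ has the sign of }\ A_0-A .
\end{equation}

\section{Proof of Theorem~\ref{T.almost}}\label{S.almost}

We need to know that the linearized equation is invertible, that the perturbed curves bound a fluid domain, and that $W$ depends smoothly on $\tau$. We take these in turn.

By \eqref{sinh}, the derivative of $\tau\mapsto q\La\tau-\sinh\tau$ at $\tau_A$ is $qL$, where
\[
L:=\La+q^{-1}-P_+-P_- .
\]

\begin{lemma}\label{L.linear}
For every $0<A<1$, the operator $L:X^1\to X^0$ is an isomorphism.
\end{lemma}

\begin{proof}
As $L-\La$ is compact, it is enough to show that $L$ is injective. By \eqref{poisson},
\[
LP_\pm=(q^{-1}-q)P_\pm-P_+P_-=(q^{-1}-q)P_\pm-\frac{P_++P_-}{2q},
\]
so that
\[
L(P_++P_-)=-q\,(P_++P_-),\qquad L(P_+-P_-)=(q^{-1}-q)(P_+-P_-).
\]
Both eigenvalues are nonzero, and $L$ is symmetric for the $L^2$ product. Hence any $u\in\ker L$ is orthogonal to $P_+$ and $P_-$, that is,
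\[
h_u(\pm A)=\frac1{2\pi}\int_{-\pi}^\pi uP_\pm\,d\al=0 .
\]
In the variable $\zeta=e^{-i\al}$, the kernels are the rational functions
\[
P_\pm=\frac{(1-A^2)\,\zeta}{(\zeta\mp A)(1\mp A\zeta)} .
\]
Their only poles in the closed disk are simple poles at $\pm A$, where $h_u$ vanishes. Therefore
\[
F:=\zeta h_u'+(q^{-1}-P_+-P_-)\,h_u
\]
is holomorphic in the disk and continuous up to the boundary. There $\Real F=Lu=0$ by \eqref{Lambda}, so $F$ is an imaginary constant. Since $F(0)=u_0/q$ is real, $F=0$.

If $u$ had a first nonzero Fourier coefficient $u_n$, then, as $P_\pm$ vanish at $\zeta=0$, we would have $F=(n+q^{-1})u_n\zeta^n+O(\zeta^{n+1})\neq0$. Hence $u=0$.
\end{proof}

Next we show that, near the critical Crapper wave, the geometry is decided by the single number $d(\tau)$.

\begin{lemma}\label{L.geometry}
There are an open neighborhood $\Ncal$ of $\tau_{A_0}$ in $X^1$ and a constant $C$ such that the following holds for all $\tau\in\Ncal$ with $d(\tau)\geq0$.
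\begin{enumerate}
\item[(i)] $\tau$ is admissible. The curve $\Scal$ has no self-intersections if $d(\tau)>0$, and it has a splash singularity if $d(\tau)=0$.
\item[(ii)] $\Scal$ is an $\eta$-splash curve for every $\eta\geq Cd(\tau)$, with $\ell(\eta)=C(\eta+\sqrt\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, $y'$ and $\al-x$ vanish at $0$ and $\pi$. So the quotients $y'/\sin\al$, $(\al-x)/\sin\al$ and $x/\al$ are continuous on $[0,\pi]$, and they depend continuously on $\tau$ in the uniform norm. For $\tau_{A_0}$ they are positive by \eqref{profile}, except that the last one vanishes at $\al_0$. Hence, if $\Ncal$ is small enough, every $\tau\in\Ncal$ satisfies
\[
y'>0\ \text{ and }\ x<\al\ \text{ on }(0,\pi),\qquad x>0\ \text{ on }(0,\pi)\setminus\operatorname{int}J,\qquad x''\geq2\kappa\ \text{ on }J,
\]
with a fixed $\kappa>0$. If $\al_*$ is the minimum point of $x$ on $J$, then
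\begin{equation}\label{convex}
x(\al)\geq d(\tau)+\kappa(\al-\al_*)^2,\qquad\al\in J .
\end{equation}
Assume now that $d(\tau)\geq0$. Then $0<x<\pi$ on $(0,\pi)$, except that $x(\al_*)=0$ if $d(\tau)=0$.

(i) Consider the half-strip $\Sigma:=\{0<\Real w<\pi,\ \Imag w<0\}$. On its two vertical sides $\zeta$ is real, so $z'>0$, and $x$ equals $0$ and $\pi$ respectively. On its top side $\Imag z'=y'>0$ and $0\leq x\leq\pi$. The maximum principle for bounded harmonic functions in a half-strip gives
\[
\Imag z'>0\quad\text{and}\quad0<x<\pi\qquad\text{in }\Sigma .
\]
For distinct $w_1,w_2\in\overline\Sigma$, the quotient $(z(w_2)-z(w_1))/(w_2-w_1)$ is the average of $z'$ over the segment joining them. This average is positive if the segment lies in a vertical side, and it has positive imaginary part otherwise. So $z$ is injective on $\overline\Sigma$.

By reflection, $z$ maps each half-strip $\overline\Sigma+k\pi$, $k\in\Z$, injectively into the strip $k\pi\leq x\leq(k+1)\pi$. Two distinct points with the same image thus lie in no common half-strip, and their image is on a line $x=k\pi$. The preimage of this line consists of the half-line $\Real w=k\pi$ and, only when $d(\tau)=0$ and $k$ is even, the two points $k\pi\pm\al_*$. Any two points of this preimage share a half-strip, except for the pair $k\pi\pm\al_*$.

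It follows that $z$ is injective on the closed lower half-plane, apart from the coincidences $z(2k\pi-\al_*)=z(2k\pi+\al_*)$ when $d(\tau)=0$. In that case $\al_*$ is interior to $J$, so $x'(\al_*)=0$ and the two branches touch tangentially. This proves (i).

(ii) We may assume that $|z'|$ is bounded above and below uniformly on $\Ncal$. Then $\al$ is comparable to arc length, and it suffices to study
\[
Q_\tau(\al,\beta):=\frac{|z(\beta)-z(\al)|}{\min\{\beta-\al,1\}},\qquad\al<\beta,
\]
modulo translations by $(2\pi,2\pi)$. For $\tau=\tau_{A_0}$, this function extends continuously and positively to the diagonal and tends to infinity with $\beta-\al$. By (i), it vanishes only at $(-\al_0,\al_0)$. It is therefore bounded below by a positive constant outside $(-J)\times J$. Since
\[
|Q_\tau-Q_{\tau_{A_0}}|\leq2\|z-z_{A_0}\|_{C^1(\R)},
\]
after shrinking $\Ncal$ we have $Q_\tau>\eta_0$ outside $(-J)\times J$ for all $\tau\in\Ncal$, with a fixed $\eta_0>0$. For $\al,\beta\in J$, the symmetry and \eqref{convex} give
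\[
Q_\tau(-\al,\beta)\geq x(\al)+x(\beta)\geq\kappa\big[(\al-\al_*)^2+(\beta-\al_*)^2\big],\qquad Q_\tau(-\al_*,\al_*)=2d(\tau).
\]
Thus $\inf Q_\tau\leq2d(\tau)$, and for $\eta\leq\eta_0$ the set $\{Q_\tau\leq\eta\}$ lies within distance $\sqrt{\eta/\kappa}$ of $(-\al_*,\al_*)$. For $\eta>\eta_0$, the inequality $Q_\tau\leq\eta$ implies $\beta-\al\leq\eta+2\sup|z(w)-w|$. Taking $\al\in[0,2\pi]$, we see that both parameters lie in an interval whose length is at most a fixed multiple of $\eta$. This proves (ii).
\end{proof}

The last lemma is the standard smooth dependence of the Dirichlet problem on the domain. It is needed only when $U\neq0$.

\begin{lemma}\label{L.upper}
Let $A<A_0$ and $\tau_A\in\Ncal$. Then $\tau\mapsto W$ is a smooth map from a neighborhood of $\tau_A$ in $X^1$ into $X^1$.
\end{lemma}

\begin{proof}
By \eqref{sign} and Lemma~\ref{L.geometry}, $W$ is defined near $\tau_A$. Let $Z_A$ and $D_A$ be the Jordan curve and the domain that correspond to $\tau_A$, and let $\Phi\in C^{2,1/2}(\overline D_A)$ be the harmonic extension of $Z\circ Z_A^{-1}$. It depends smoothly on $\tau$ and is the identity at $\tau_A$. For nearby $\tau$ it is therefore a diffeomorphism of $\overline D_A$ onto $\overline D$.

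By \eqref{dirichlet}, the function $\tilde f:=f\circ\Phi$ solves
\[
\Delta_\Phi\tilde f=0\ \text{ in }D_A,\qquad\tilde f(Z_A(\al))=-y(\al),
\]
where $\Delta_\Phi u:=(\Delta(u\circ\Phi^{-1}))\circ\Phi$. The coefficients of $\Delta_\Phi$ are polynomials in $\nabla\Phi$, $\nabla^2\Phi$ and $1/\det\nabla\Phi$. Hence the operator
\[
u\mapsto(\Delta_\Phi u,u|_{\partial D_A}),\qquad C^{2,1/2}(\overline D_A)\to C^{0,1/2}(\overline D_A)\times C^{2,1/2}(\partial D_A),
\]
depends smoothly on $\tau$. It is invertible at $\tau_A$ by Schauder's theorem, so its inverse exists and is smooth nearby. Thus $\tilde f$ depends smoothly on $\tau$, and so does $\nabla f(Z)=((\nabla\Phi)^{-T}\nabla\tilde f)(Z_A)\in C^{1,1/2}$. The claim follows from \eqref{defW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.almost}]
By \eqref{sign} and continuity, we can choose $A<A_0$ so that $\tau_A$ lies in the open set
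\[
\Ncal_\eta:=\{\tau\in\Ncal:\ 0<Cd(\tau)<\eta\}.
\]
Fix $q=q(A)$. By Lemma~\ref{L.upper}, the left-hand side of \eqref{main} is a smooth $X^0$-valued function of $(\tau,\ga,\ep)$ near $(\tau_A,0,0)$. At that point it vanishes, and its derivative in $\tau$ is the isomorphism $qL$ of Lemma~\ref{L.linear}.

The implicit function theorem gives a solution $\tau\in\Ncal_\eta$ of \eqref{main} for all small $\ga$ and $\ep$, hence for all small $\rho_1$ and $g$. By Lemma~\ref{L.geometry}, this $\tau$ is admissible and its interface is an $\eta$-splash curve without self-intersections. It therefore solves Problem~\ref{P}, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{T.splash}}\label{S.splash}

Now $U=0$, and we let the parameter $A$ vary. Equation \eqref{main} becomes
\begin{equation}\label{rest}
q(A)\La\tau-\sinh\tau-\ga c^2e^{-\tau}y=0 .
\end{equation}
Its left-hand side is a smooth map of $(\tau,A,\ga)\in X^1\times(0,1)\times\R$ into $X^0$, whether or not the curve intersects itself. By Lemma~\ref{L.linear}, the implicit function theorem applies at $(\tau_{A_0},A_0,0)$. It gives $\delta,\ga_0>0$ and a continuous family of solutions
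\[
\tau(A,\ga)\in\Ncal,\qquad|A-A_0|\leq\delta,\quad|\ga|\leq\ga_0 .
\]
For $\delta$ small enough, local uniqueness gives $\tau(A,0)=\tau_A$. By \eqref{sign}, after decreasing $\ga_0$ we have
\[
d\big(\tau(A_0-\delta,\ga)\big)>0>d\big(\tau(A_0+\delta,\ga)\big)\qquad\text{for all }|\ga|\leq\ga_0 .
\]
So for each such $\ga$ there is a value of $A$ with $d(\tau(A,\ga))=0$. By Lemma~\ref{L.geometry}, this $\tau(A,\ga)$ is admissible and its interface has a splash singularity. It solves Problem~\ref{P}, which proves Theorem~\ref{T.splash}.\qed

\begin{remark}
For fixed $\ga$, the function $A\mapsto d(\tau(A,\ga))$ also takes every small positive value. Hence, when $U=0$, the same family proves Theorem~\ref{T.almost} without Lemma~\ref{L.upper}, under the condition $|\ga|\leq\ga_0$, which does not depend on $\eta$.
\end{remark}

\begin{remark}
When $U=0$ and $\Scal$ has no self-intersections, the choice $v^1=0$ is forced. Indeed, $\overline{v^1}$ is then a holomorphic function of $e^{iz}$ in $D$ that vanishes at the origin, so the complex potential is single-valued and holomorphic in $D$. Its imaginary part is constant on $\partial D$ by \eqref{kinematic}, and therefore the potential is constant.
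\end{remark}

\end{document}
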